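\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bk}{\backslash}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Shrinking targets on hyperbolic manifolds]{A short proof of the
Borel-Cantelli lemma for discrete time flows on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

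\begin{abstract}
We give a short proof of Kelmer's dynamical Borel-Cantelli lemma for discrete
time homogeneous flows and measurable targets in a finite volume hyperbolic
manifold of dimension at least three. The whole theorem follows from one
variance bound, obtained by iterating a fixed spherical average. No Eisenstein
series or growth estimates for eigenfunctions are needed. The targets need not
be nested, and we obtain the strong Borel-Cantelli property for every sequence
of targets whose measures have a divergent sum.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a measure preserving map of a probability space $(\cX,\mu)$. A
dynamical Borel-Cantelli lemma asserts, for some class of targets $B_m$, that
if $\sum_m\mu(B_m)=\infty$ then almost every $x$ satisfies $T^mx\in B_m$
infinitely often. For geodesic flows and other diagonalizable flows on
homogeneous spaces, results of this type go back to \cite{Sul82,KM99}.
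Unipotent flows mix only at a polynomial rate, and such a rate does not by
itself imply a Borel-Cantelli lemma \cite{Fay06}.

Kelmer \cite{Kel17}, building on \cite{GK17}, nevertheless proved such a lemma
for all unbounded discrete time homogeneous flows and all nested targets in a
hyperbolic manifold of dimension $n\geq3$. Kelmer and Yu \cite{KY19} carried
the method over to other groups. The purpose of this note is to give a simpler
proof of Kelmer's theorem, which also yields a stronger statement.

\subsection{The general setup}
Let $G=\SO_0(n,1)$ act on hyperbolic space $\bH^n=G/K$, where $K$ is the
stabilizer of a point $o$. Fix a lattice $\Gamma\leq G$, possibly with torsion,
and put $\cX=\Gamma\bk G$ and $\cM=\Gamma\bk\bH^n$. We write $\mu$ both for the
invariant probability measure on $\cX$ and for its image on $\cM$. Measurable
sets and functions on $\cX$ that are right $K$-invariant are called
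\emph{spherical}, and are regarded as sets and functions on $\cM$.

We also fix an unbounded subgroup $\{g_m\}_{m\in\Z}\leq G$ with $g_m=g_1^m$,
acting on $\cX$ from the right. We write $X\ll Y$ if $X\leq CY$ for a constant
$C$, and $X\asymp Y$ if $X\ll Y\ll X$. Constants may depend on $\Gamma$ and on
the flow, but never on the targets unless these are part of a hypothesis.

\subsection{Dynamical Borel-Cantelli}
For a sequence of sets $\cB=\{B_m\}_{m\in\N}$, let $\cA_{\rm h}(\cB)$ consist
of those $x\in\cX$ with $xg_m\in B_m$ for infinitely many $m$.

\begin{thm}\label{t:BC}
Let $n\geq3$ and let $\cB$ be any sequence of spherical sets.
\begin{enumerate}
\item If $\sum_m\mu(B_m)<\infty$ then $\mu(\cA_{\rm h}(\cB))=0$. If
$\sum_m\mu(B_m)=\infty$ then $\mu(\cA_{\rm h}(\cB))=1$, and for a.e.
$x\in\cX$
\begin{equation}\label{e:SBC}
\lim_{N\to\infty}
\frac{\#\{1\leq m\leq N: xg_m\in B_m\}}{\sum_{m\leq N}\mu(B_m)}=1.
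\end{equation}
\item If $\{m\mu(B_m)\}_{m\in\N}$ is unbounded, there are $m_1<m_2<\cdots$
such that for a.e. $x\in\cX$
\begin{equation}\label{e:sub}
\lim_{j\to\infty}
\frac{\#\{1\leq m\leq m_j: xg_m\in B_{m_j}\}}{m_j\mu(B_{m_j})}=1.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
For nested sets with $\mu(B_m)\to0$, the dichotomy in (1) together with (2) is
the main theorem of \cite{Kel17}. The limit \eqref{e:SBC} is proved in
\cite{Kel17,KY19} when $m\mu(B_m)$ is bounded, when the flow is
diagonalizable, or when the spectral gap of $\Gamma$ is large enough. We are
not aware of an earlier proof without such a restriction.
\end{rem}

Both parts are quick consequences of the following variance bound.

\begin{thm}\label{t:var}
Let $n\geq3$. There is $\delta\in(0,1)$ with the following property. For any
$N\in\N$ and any spherical sets $B_1,\dots,B_N$, not all null, put
\[
S(x)=\sum_{m=1}^N\chi_{B_m}(xg_m),\qquad E=\sum_{m=1}^N\mu(B_m).
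\]
Then
\begin{equation}\label{e:var}
\int_\cX\Big(\frac SE-1\Big)^2d\mu\ll
\frac1E+\Big(\frac{\max_m\mu(B_m)}{E}\Big)^{\delta}.
\end{equation}
\end{thm}

\subsection{Orbits eventually always hitting}
The same bound also gives the second theorem of \cite{Kel17}.

\begin{cor}\label{c:ah}
Let $n\geq3$ and let $B_1\supseteq B_2\supseteq\cdots$ be spherical sets with
$\sum_j(2^j\mu(B_{2^j}))^{-1}<\infty$. Then for a.e. $x$ and all large $m$ the
set $\{1\leq k\leq m:xg_k\in B_m\}$ is not empty. If also
$\mu(B_{2^j})\ll\mu(B_{2^{j+1}})$, then its cardinality is $\asymp m\mu(B_m)$.
\end{cor}

\subsection{The method and earlier work}
The obstacle to Theorem \ref{t:BC} is that a small Laplace eigenvalue produces
correlations that are not summable along a unipotent flow. In \cite{Kel17} the
corresponding eigenfunctions are identified as cusp forms or residues of
Eisenstein series, and their growth in the cusps is converted into $L^p$
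bounds. These feed two separate arguments: an effective mean ergodic theorem
when $m\mu(B_m)$ is unbounded, and Schmidt's quantitative Borel-Cantelli lemma
when it is bounded. Each is carried out for unipotent and for diagonalizable
flows. For the groups considered here, \cite{KY19} follows the same route.

From \cite{Kel17} we keep the idea of splitting off the small eigenvalues and
estimating the rest by the decay of spherical functions. The difference is that
we use no bounds on the eigenfunctions beyond their being in $L^2$. As there
are finitely many of them, the average $A_R$ over spheres of one large radius
$R$ satisfies $\|A_Rf\|_2\leq\theta\|f\|_2+D\|f\|_1$ with a small $\theta$.
We have no control over $D$, but none is needed: $A_R$ contracts $L^1$, so the
inequality can be iterated. This bounds the correlation of two sets by a term
that is summable along the flow, plus a term that is small compared with the
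product of their measures (Proposition \ref{p:cor}). The second moment method
then handles all flows and all targets at once.

The individual devices are not new. Iterating an inequality between two norms
goes back to Doeblin and Fortet \cite{DF37}. Passing from a bound on the
essential spectrum to an $L^2$--$L^1$ inequality is the idea behind Wang's
super Poincar\'e inequalities \cite{Wan00,Zit09}. Our Lemma \ref{l:coef} takes
the place of the $L^p$ bounds for eigenfunctions, for which see also
\cite{DST88,JW10}. The subsequence argument for \eqref{e:SBC} is the textbook
one \cite[\S2.3]{Dur19}. Everything in Section \ref{s:prelim} is classical,
and proofs are included for completeness.

\section{Preliminaries}\label{s:prelim}

\subsection{Coordinates}
Put $\rho=\frac{n-1}2$. We use the upper half space model
$\bH^n=\{(\xi,y):\xi\in\R^{n-1},\,y>0\}$, with distance $d$ and volume element
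$y^{-n}d\xi\,dy$. Functions on $\cM$ are real valued, and are called smooth if
their lifts to $\bH^n$ are. Fix once and for all
\begin{equation}\label{e:ab}
\tfrac12<\beta<\alpha<\rho,
\end{equation}
which is possible because $n\geq3$. We need just one property of the flow.

\begin{lem}\label{l:dist}
For $l\neq0$ the distance $t_l=d(o,g_lo)$ satisfies $e^{t_l}\gg l^2$.
\end{lem}
\begin{proof}
Moving $o$ changes $t_l$ by a bounded amount, so we may choose $o$ freely.
Since the group is unbounded, $g_1$ is loxodromic or parabolic. In the first
case take $o$ on the axis, so that $t_l=|l|t_1$ with $t_1>0$. In the second,
choose coordinates in which $g_1(\xi,y)=(U\xi+v,y)$ with $U$ orthogonal and
$Uv=v\neq0$. For $o=(0,1)$ we then have $g_lo=(lv,1)$ and
$\cosh t_l=1+l^2|v|^2/2$.
\end{proof}

\subsection{Spherical averages}
For $t\geq0$ let $A_tf$ be the average of $f$ over spheres of radius $t$. That
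is, $A_tf(x)=\int_Kf(xkg)\,dk$ for any $g\in G$ with $d(o,go)=t$. Since $\mu$
is $G$-invariant, $A_t$ has norm at most one on both $L^1(\cM)$ and
$L^2(\cM)$, and for $f,h\in L^2(\cM)$
\begin{equation}\label{e:matrix}
\int_\cX f(xg)h(x)\,d\mu(x)=\langle A_tf,h\rangle.
\end{equation}

Let $\Delta\geq0$ be the Laplacian. The function $y^s$ satisfies
$\Delta y^s=s(2\rho-s)y^s$, and its average over the sphere of radius $t$
about $(0,1)$ is the spherical function
\begin{equation}\label{e:phi}
\phi_s(t)=\int_0^\pi
\big(e^t\sin^2\tfrac\omega2+e^{-t}\cos^2\tfrac\omega2\big)^{-s}\,d\nu(\omega).
\end{equation}
Here $\nu$ is the probability measure proportional to
$\sin^{n-2}\omega\,d\omega$. We recall the mean value formula
\cite[Chapters II and IV]{Hel84}: $\phi_s(t)$ depends on $s$ only through
$\lambda=s(2\rho-s)$, and, in the sense of the spectral theorem on $L^2(\cM)$,
\begin{equation}\label{e:mean}
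A_t=F_t(\Delta),\qquad\text{where }F_t(s(2\rho-s))=\phi_s(t).
\end{equation}
(Applied to $f\in C_c^\infty(\cM)$, both sides solve Darboux's equation
$u''+2\rho\coth(t)u'+\Delta u=0$ with $u(0)=f$ and $u'(0)=0$. The solution is
unique because $\|u'\|_2^2+\langle\Delta u,u\rangle$ does not increase.) We
parametrize $\lambda\geq0$ by $s\in[0,\rho]\cup(\rho+i\R_{>0})$, so that the
constants correspond to $s=0$.

\begin{lem}\label{l:phi}
There is a constant $C$ such that for all $t\geq0$
\begin{align*}
e^{-st}\leq\phi_s(t)&\leq Ce^{-st} &&\text{if } 0\leq s\leq\alpha,\\
|\phi_s(t)|&\leq Ce^{-\alpha t} &&\text{if }
\alpha\leq\operatorname{Re}s\leq\rho.
\end{align*}
\end{lem}
\begin{proof}
The expression in parentheses in \eqref{e:phi} lies between
$e^t\sin^2\frac\omega2$ and $e^t$. This gives the first line with
$C=\int(\sin\frac\omega2)^{-2\alpha}d\nu$, which is finite as $2\alpha<n-1$.
For real $\sigma$ the function $\sigma\mapsto\phi_\sigma(t)$ is convex, and it
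takes the same value at $\alpha$ and at $2\rho-\alpha$. So in the second range
$|\phi_s(t)|\leq\phi_{\operatorname{Re}s}(t)\leq\phi_\alpha(t)
\leq Ce^{-\alpha t}$.
\end{proof}

\subsection{Spectral decomposition}
Let $V\subseteq L^2(\cM)$ be the spectral subspace of $\Delta$ corresponding
to $s\in[0,\alpha]$, that is, to $\lambda\leq\alpha(2\rho-\alpha)$. The next
lemma is the standard fact that the spectrum below $\rho^2$ is discrete
\cite{LP82}.

\begin{lem}\label{l:finite}
The space $V$ is finite dimensional.
\end{lem}
\begin{proof}
The space $\cM$ is the union of a compact set and finitely many disjoint cusps,
each a quotient of $\{y>1\}$ by a cocompact discrete group of isometries of
$\R^{n-1}$ \cite{GR70}. Take a smooth vector field $Z$ on $\cM$ that equals
$y\partial_y$ in the cusps, outside a compact set $\Omega$. Outside $\Omega$ we
have $|Z|=1$ and $\dv Z=-2\rho$. For $f\in C_c^\infty(\cM)$, integration by
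parts gives
\begin{align*}
0\leq\|\nabla f-\rho fZ\|_2^2
&=\|\nabla f\|_2^2+\int(\rho\dv Z+\rho^2|Z|^2)f^2\,d\mu\\
&\leq\|\nabla f\|_2^2-\rho^2\|f\|_2^2+C'\|f\|_{L^2(\Omega)}^2
\end{align*}
for some constant $C'$. By density the last expression is nonnegative for all
$f\in H^1(\cM)$. For $f\in V$ we have
$\|\nabla f\|_2^2\leq\alpha(2\rho-\alpha)\|f\|_2^2$ with
$\alpha(2\rho-\alpha)<\rho^2$, and therefore
$\|f\|_{H^1}\ll\|f\|_2\ll\|f\|_{L^2(\Omega)}$. The restriction
$H^1(\cM)\to L^2(\Omega)$ is compact by Rellich's theorem, so $\dim V<\infty$.
\end{proof}

Let $\vf_0=1,\vf_1,\dots,\vf_J$ be an orthonormal basis of $V$ consisting of
eigenfunctions, with parameters $s_j$. As $\cM$ is connected,
$0<s_j\leq\alpha$ for $j\geq1$. By \eqref{e:mean} and Lemma \ref{l:phi}, for
every $f\in L^2(\cM)$
\begin{equation}\label{e:split}
A_tf=\sum_{j=0}^J\phi_{s_j}(t)\langle f,\vf_j\rangle\vf_j+Q_tf,
\qquad\text{with }\|Q_tf\|_2\leq Ce^{-\alpha t}\|f\|_2.
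\end{equation}

\section{Decay of correlations}

\subsection{Small eigenvalues}
The factor $\phi_{s_j}(t)$ in \eqref{e:split} may decay very slowly. The
following lemma, which is the main step, shows that the slow decay affects only
the $L^1$ norm of $f$.

\begin{lem}\label{l:coef}
There is $c\in(0,\frac12)$ such that for all $f\in L^2(\cM)$, $t\geq0$ and
$1\leq j\leq J$
\[
e^{-s_jt/2}|\langle f,\vf_j\rangle|\ll e^{-\beta t/2}\|f\|_2+e^{-ct/2}\|f\|_1.
\]
\end{lem}
\begin{proof}
Since $\beta<\alpha$, we can fix $R>0$ so large that
\[
(C+1)e^{-\alpha R}\leq\theta:=e^{-\beta(R+1)}.
\]
Choose bounded functions $\psi_0,\dots,\psi_J$ with
$\sum_i\|\vf_i-\psi_i\|_2\leq e^{-\alpha R}$, and put
$D=\sum_i\|\psi_i\|_\infty$. The numbers $\phi_{s_i}(R)$ are eigenvalues of
the contraction $A_R$, so \eqref{e:split} gives
\[
\|A_Rf\|_2\leq Ce^{-\alpha R}\|f\|_2+\sum_{i=0}^J|\langle f,\vf_i\rangle|
\leq\theta\|f\|_2+D\|f\|_1.
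\]
As $A_R$ does not increase the $L^1$ norm, induction shows that for all
$k\geq0$
\[
\|A_R^kf\|_2\leq\theta^k\|f\|_2+\frac{D}{1-\theta}\|f\|_1.
\]
On the other hand, by the lower bound in Lemma \ref{l:phi},
\[
\|A_R^kf\|_2\geq|\langle A_R^kf,\vf_j\rangle|
=\phi_{s_j}(R)^k|\langle f,\vf_j\rangle|
\geq e^{-s_jkR}|\langle f,\vf_j\rangle|.
\]
Take $k=\lfloor\frac{t}{2(R+1)}\rfloor$. Then $t/2\geq kR+k$, so the last two
displays give
\[
e^{-s_jt/2}|\langle f,\vf_j\rangle|\leq e^{-s_jk}\|A_R^kf\|_2
\ll\theta^k\|f\|_2+e^{-s_jk}\|f\|_1.
\]
Finally $\theta^k\ll e^{-\beta t/2}$, and $e^{-s_jk}\ll e^{-ct/2}$ provided we
choose $c\leq s_j/(R+1)$ for all $1\leq j\leq J$.
\end{proof}

\subsection{Correlations of spherical sets}
We now apply this to indicator functions.

\begin{prop}\label{p:cor}
For any spherical sets $B,B'$, of measures $p,q$, and any $t\geq0$
\[
|\langle A_t\chi_B,\chi_{B'}\rangle-pq|\ll e^{-\beta t}(p+q)+e^{-ct}pq.
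\]
\end{prop}
\begin{proof}
Put $u=e^{-\beta t/2}$ and $v=e^{-ct/2}$. Pair \eqref{e:split} for $f=\chi_B$
with $\chi_{B'}$. The term $j=0$ equals $pq$, and $Q_t$ contributes at most
$Ce^{-\alpha t}\sqrt{pq}\leq Cu^2(p+q)$ in absolute value. For $j\geq1$ use
$\phi_{s_j}(t)\leq Ce^{-s_jt}$ and apply Lemma \ref{l:coef} to both sets. Each
of these finitely many terms is then bounded by a constant times
\begin{align*}
(u\sqrt p+vp)(u\sqrt q+vq)&=(u\sqrt p+v\sqrt{pq})(u\sqrt q+v\sqrt{pq})\\
&\leq u^2(p+q)+2v^2pq.\qedhere
\end{align*}
\end{proof}

\section{Application to shrinking targets}

\subsection{The variance bound}
It remains to sum the correlations along the flow.

\begin{proof}[Proof of Theorem \ref{t:var}]
Let $\delta=2c$, $p_m=\mu(B_m)$ and $p=\max_mp_m$. By \eqref{e:matrix},
\[
\int(S-E)^2d\mu=\sum_{m,m'=1}^N
\big(\langle A_{t_{m-m'}}\chi_{B_m},\chi_{B_{m'}}\rangle-p_mp_{m'}\big).
\]
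The diagonal terms add up to at most $E$. By Proposition \ref{p:cor} and
Lemma \ref{l:dist},
\begin{equation}\label{e:sums}
\int(S-E)^2d\mu\ll E+\sum_{m\neq m'}\frac{p_m+p_{m'}}{|m-m'|^{2\beta}}
+\sum_{m\neq m'}\frac{p_mp_{m'}}{|m-m'|^{\delta}}.
\end{equation}
The first sum is $\ll E$ because $2\beta>1$. For the second put $L=E/p\geq1$.
Separating $|m-m'|\leq L$ from $|m-m'|>L$, we get for each $m$
\[
\sum_{m'\neq m}\frac{p_{m'}}{|m-m'|^\delta}\ll pL^{1-\delta}+EL^{-\delta}
=2EL^{-\delta}.
\]
Hence $\int(S-E)^2d\mu\ll E+E^2L^{-\delta}$, which is \eqref{e:var}.
\end{proof}

\subsection{Proof of the main theorem}
We use the following observation. If $S_j$ are functions and $E_j>0$ are
numbers with $\sum_j\int(S_j/E_j-1)^2d\mu<\infty$, then $\sum_j(S_j/E_j-1)^2$
is finite a.e., so $S_j/E_j\to1$ a.e. The right side of \eqref{e:var} is at
most $2E^{-\delta}$ when $E\geq1$. The observation therefore applies to any
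pairs $(S_j,E_j)$ as in Theorem \ref{t:var} with $E_j\geq j^{2/\delta}$.

\begin{proof}[Proof of Theorem \ref{t:BC}]
For (2), choose $m_1<m_2<\cdots$ with $m_j\mu(B_{m_j})\geq j^{2/\delta}$. The
observation, with $(S_j,E_j)$ formed from $m_j$ copies of the set $B_{m_j}$,
gives \eqref{e:sub}.

For (1), the convergent case is the first Borel-Cantelli lemma. In the
divergent case let $S_N$ and $E_N$ be the numerator and denominator in
\eqref{e:SBC}, and let $N_j$ be the least $N$ with $E_N\geq j^{2/\delta}$. By
the observation, $S_{N_j}/E_{N_j}\to1$ a.e. Since $E_{N_j}<j^{2/\delta}+1$, we
also have $E_{N_{j+1}}/E_{N_j}\to1$. For $N_j\leq N\leq N_{j+1}$
\[
\frac{S_{N_j}}{E_{N_{j+1}}}\leq\frac{S_N}{E_N}\leq\frac{S_{N_{j+1}}}{E_{N_j}},
\]
and \eqref{e:SBC} follows. In particular $S_N\to\infty$ a.e., so
$\mu(\cA_{\rm h}(\cB))=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ah}]
Write $S(N,B)=\#\{1\leq k\leq N:xg_k\in B\}$. For $N=2^{j\pm1}$ copies of
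$B_{2^j}$ the right side of \eqref{e:var} is
$\ll(2^j\mu(B_{2^j}))^{-1}+2^{-\delta j}$, which is summable. For
$2^j\leq m\leq2^{j+1}$ we have
\[
S(2^j,B_{2^{j+1}})\leq S(m,B_m)\leq S(2^{j+1},B_{2^j}).
\]
By the observation, the outer terms are a.e. asymptotic to
$2^j\mu(B_{2^{j+1}})$ and $2^{j+1}\mu(B_{2^j})$ respectively. The first of
these tends to infinity, and under the additional hypothesis both are
$\asymp m\mu(B_m)$.
\end{proof}

\begin{rem}
The hypothesis $n\geq3$ was used only to have $\beta>\frac12$ in the first sum
of \eqref{e:sums}. If $g_1$ is loxodromic then $t_l$ grows linearly, and any
$0<\beta<\alpha<\rho$ can replace \eqref{e:ab}. For such flows all the results
above hold for $n=2$ as well.
\end{rem}

\begin{thebibliography}{DST88}

\bibitem[DST88]{DST88}
E.~B. Davies, B.~Simon, and M.~Taylor.
\newblock $L^p$ spectral theory of Kleinian groups.
\newblock {\em J. Funct. Anal.}, 78:116--136, 1988.

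\bibitem[DF37]{DF37}
W.~Doeblin and R.~Fortet.
\newblock Sur des cha\^{\i}nes \`a liaisons compl\`etes.
\newblock {\em Bull. Soc. Math. France}, 65:132--148, 1937.

\bibitem[Dur19]{Dur19}
R.~Durrett.
\newblock {\em Probability: Theory and Examples}.
\newblock Fifth edition, Cambridge University Press, 2019.

\bibitem[Fay06]{Fay06}
B.~Fayad.
\newblock Mixing in the absence of the shrinking target property.
\newblock {\em Bull. London Math. Soc.}, 38:829--838, 2006.

\bibitem[GR70]{GR70}
H.~Garland and M.~S. Raghunathan.
\newblock Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie
groups.
\newblock {\em Ann. of Math. (2)}, 92:279--326, 1970.

\bibitem[GK17]{GK17}
A.~Ghosh and D.~Kelmer.
\newblock Shrinking targets for semisimple groups.
\newblock {\em Bull. London Math. Soc.}, 49:235--245, 2017.

\bibitem[Hel84]{Hel84}
S.~Helgason.
\newblock {\em Groups and Geometric Analysis}.
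\newblock Academic Press, 1984.

\bibitem[JW10]{JW10}
L.~Ji and A.~Weber.
\newblock Pointwise bounds for $L^2$ eigenfunctions on locally symmetric
spaces.
\newblock arXiv:1005.2980.

\bibitem[Kel17]{Kel17}
D.~Kelmer.
\newblock Shrinking targets for discrete time flows on hyperbolic manifolds.
\newblock {\em Geom. Funct. Anal.}, 27:1257--1287, 2017. arXiv:1702.01025.

\bibitem[KY19]{KY19}
D.~Kelmer and S.~Yu.
\newblock Shrinking target problems for flows on homogeneous spaces.
\newblock {\em Trans. Amer. Math. Soc.}, 372:6283--6314, 2019.
arXiv:1708.08953.

\bibitem[KM99]{KM99}
D.~Y. Kleinbock and G.~A. Margulis.
\newblock Logarithm laws for flows on homogeneous spaces.
\newblock {\em Invent. Math.}, 138:451--494, 1999.

\bibitem[LP82]{LP82}
P.~D. Lax and R.~S. Phillips.
\newblock The asymptotic distribution of lattice points in Euclidean and
non-Euclidean spaces.
\newblock {\em J. Funct. Anal.}, 46:280--350, 1982.

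\bibitem[Sul82]{Sul82}
D.~Sullivan.
\newblock Disjoint spheres, approximation by imaginary quadratic numbers, and
the logarithm law for geodesics.
\newblock {\em Acta Math.}, 149:215--237, 1982.

\bibitem[Wan00]{Wan00}
F.-Y. Wang.
\newblock Functional inequalities for empty essential spectrum.
\newblock {\em J. Funct. Anal.}, 170:219--245, 2000.

\bibitem[Zit09]{Zit09}
P.-A. Zitt.
\newblock Super Poincar\'e inequalities, Orlicz norms and essential spectrum.
\newblock arXiv:0910.4768.

\end{thebibliography}
\end{document}
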